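\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{bm,dsfont,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ex}{\bm{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ind}[1]{\mathds{1}_{#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\dist}{dist}
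\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[On the multi-parameter polynomial ergodic theorem]{On the multi-parameter ergodic theorem of\\ Bourgain, Mirek, Stein and Wright}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgain, Mirek, Stein and Wright showed that ergodic averages along a polynomial in $k$ variables, taken over boxes with independent side lengths, obey maximal and uniform oscillation inequalities on $L^p$, $p\in(1,\infty)$, and converge in norm and almost everywhere. We give a short proof of this theorem which treats all $k$ at once. It needs no Newton diagrams, no iteration of the circle method, and no estimates for complete exponential sums or oscillatory integrals. We compare the multipliers of the averages with one another, and then use chaining to expand the averages into a series of one-parameter Fourier projections composed with fixed operators.
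\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:1}

\subsection{A brief history}
Birkhoff's ergodic theorem \cite{BI} of 1931 has been extended in two directions that concern us here. In 1951 Dunford \cite{D} and Zygmund \cite{Z} treated averages over boxes whose sides grow independently. Some thirty years later Bellow \cite{Bel} and Furstenberg \cite{F} asked whether the orbit $T^mx$ may be replaced by a polynomial orbit $T^{P(m)}x$. Bourgain \cite{B1,B2,B3} showed that it may, for functions in $L^p$ with $p>1$. Combining the two extensions leads to the following question, in which $[N]:=(0,N]\cap\ZZ$ and $\EE$ denotes the average over a finite set.

\begin{problem}\label{prob}
Let $T$ be an invertible measure-preserving transformation of a probability space $X$, let $P\in\ZZ[{\rm m}_1,\ldots,{\rm m}_k]$ and let $f\in L^\infty(X)$. Does $\EE_{m\in[M_1]\times\cdots\times[M_k]}f(T^{P(m)}x)$ converge for almost every $x$ as $\min\{M_1,\ldots,M_k\}\to\infty$?
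\end{problem}

If $P$ is a sum of polynomials in separate variables, the average factors and one can iterate the one-parameter theory. This argument already breaks down for $P(m)=m_1^2m_2^3$. Bourgain, Mirek, Stein and Wright \cite{BMSW} answered Problem \ref{prob} affirmatively. Their proof, written out for $k=2$, divides the parameters into the sectors of a Newton diagram and, in each sector, applies the circle method to one variable after another. Its ingredients include double exponential sum estimates, derived from Vinogradov's mean value theorem, and bounds for complete and partially complete sums. It also uses a multi-parameter semi-norm extension of the Ionescu--Wainger multiplier theorem \cite{IW}, and the one-parameter maximal theorem with constants independent of the coefficients.

Recently Hejna-{\L}y\.zwa, Kim, Langowski, Mirek, Song and Wright \cite{HKLMSW} extended the result to several polynomials and commuting transformations. They did so by developing the multi-parameter circle method further and establishing a rigidity property of the major arcs. In the one-parameter setting, Kosz, Mirek, S{\l}omian and Zhang \cite{KMSZ} obtained a short proof of Bourgain's theorem from a weighted Ionescu--Wainger theorem. Our purpose is to show that the main theorem of \cite{BMSW} can be proved briefly, without a multi-parameter circle method.

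\subsection{Statement of the main result}
Let $(X,\mathcal B(X),\mu)$ be a $\sigma$-finite measure space and let $T:X\to X$ be invertible and measure-preserving. For $M\in[1,\infty)^k$ put $Q_M:=[M_1]\times\cdots\times[M_k]$ and
\[
A^P_{M;X}f(x):=\EE_{m\in Q_M}f(T^{P(m)}x),\qquad x\in X.
\]
For $\tau>1$ let $\DD_\tau:=\{1,\tau,\tau^2,\ldots\}$. The notation for oscillations is recalled in Section \ref{sec:2}.

\begin{theorem}[Bourgain--Mirek--Stein--Wright]\label{thm:main}
Let $k\in\ZZ_+$, $P\in\ZZ[{\rm m}_1,\ldots,{\rm m}_k]$, $p\in(1,\infty)$ and $f\in L^p(X)$.
\begin{itemize}
\item[(i)] (Mean ergodic theorem) $A^P_{M;X}f$ has a limit in $L^p(X)$ as $\min\{M_1,\ldots,M_k\}\to\infty$.
\item[(ii)] (Pointwise ergodic theorem) This limit also exists $\mu$-almost everywhere.
\item[(iii)] (Maximal ergodic theorem) We have, with $p=\infty$ also allowed,
\[
\big\|\sup_{M\in\ZZ_+^k}|A^P_{M;X}f|\big\|_{L^p(X)}\lesssim_{p,P}\|f\|_{L^p(X)}.
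\]
\item[(iv)] (Oscillation ergodic theorem) For every $\tau>1$,
\[
\sup_{J\in\ZZ_+}\sup_{I\in\mathfrak S_J(\DD_\tau^k)}\big\|O_{I,J}(A^P_{M;X}f:M\in\DD_\tau^k)\big\|_{L^p(X)}\lesssim_{p,\tau,P}\|f\|_{L^p(X)}.
\]
\end{itemize}
\end{theorem}

The scope of the proof given here is as follows.
\begin{enumerate}[label={\arabic*}.]
\item It is the same for every $k$ and every $P$. It includes the case $k=1$, so Bourgain's theorem is not assumed.
\item Apart from textbook harmonic analysis, the only result we quote is the scalar Ionescu--Wainger theorem on $\ZZ$, see Theorem \ref{thm:IW}. That theorem concerns a single multiplier and involves no polynomials. It is quoted in \cite{BMSW} as well. For $p=2$, which suffices for Problem \ref{prob}, we do not need it, see Remark \ref{rem:L2}.
\item As in \cite{BMSW}, the constants may depend on the coefficients of $P$. We do not recover the uniformity in the coefficients obtained in \cite{HKLMSW}, nor any result for several polynomials.
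\end{enumerate}

\subsection{Overview of the paper}
Section \ref{sec:2} contains notation. In Section \ref{sec:3} we pass to the averages $A_t$ on $\ZZ$ with side lengths $M_i=\tau^{t_i}$, $t\in\NN^k$, whose multipliers we denote by $\fm_t$. Section \ref{sec:4} proves Weyl's inequality in the form we need. In Section \ref{sec:5}, for each large $L$, we cut the circle into shells according to the distance $\tau^{-n}$ to a set of fractions. We then bound the associated Fourier projections $\Delta^L_n$.

The new argument is in Section \ref{sec:6}. The \emph{type} of $t$ on the $n$-th shell is the list of the integers $t_i$ and $\gamma\cdot t-n$, where $1\le|\gamma|\le\deg P$, each truncated to $[-2L,2L]$. Types have three properties.
\begin{itemize}
\item[(i)] On each shell, the type of $t$ determines $\fm_t$ up to an error $O(L^{-\alpha})$, where $\alpha$ is as large as we wish. This is Proposition \ref{prop:type}.
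\item[(ii)] There are $O(L^\kappa)$ types, where $\kappa$ does not depend on $\alpha$.
\item[(iii)] The type is monotone in $t$ and in $n$. In particular, the shells on which $t$ has a given type $\sigma$ are indexed by an interval $U_{L,\sigma}(t)$.
\end{itemize}
On each shell we replace $t$ by a fixed representative of its type, and we telescope over dyadic $L$. This yields an exact identity
\[
A_t=\sum_L\sum_\sigma\Big(\sum_{n\in U_{L,\sigma}(t)}\Delta^L_n\Big)F_{L,\sigma},
\]
where the operators $F_{L,\sigma}$ are small and independent of $t$. The $k$ parameters now enter only through the endpoints of an interval. It therefore no longer matters that the boxes $Q_M$ are not nested, which was the main obstacle in \cite{BMSW}.

The remaining ideas are borrowed. Chaining goes back to Kolmogorov and Dudley, and Bourgain \cite{B3} used it in this subject to prove his multi-frequency maximal inequality. The use of the Ionescu--Wainger theorem as a Littlewood--Paley theory is due to Mirek \cite{M}. The separate treatment of small and large scales in Section \ref{sec:5} follows Mirek and Trojan \cite{MT} and \cite[Section 6]{BMSW}. Oscillations of projections are handled as by Mirek, Szarek and Wright \cite{MSW}. To pass from $\ell^2$ to $\ell^p$ we use the bootstrap of Nagel, Stein and Wainger \cite{NSW} and of Duoandikoetxea and Rubio de Francia \cite{DR}, which S{\l}omian \cite{Sl} applied to one-parameter discrete Radon operators.

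\section{Notation and useful tools}\label{sec:2}

\subsection{Basic notation}
We write $\ZZ_+:=\{1,2,\ldots\}$, $\NN:=\ZZ_+\cup\{0\}$, $\TT:=\RR/\ZZ$, $\ex(x):=e^{2\pi ix}$ and $\|x\|:=\dist(x,\ZZ)$. For $\gamma\in\NN^k$ let $|\gamma|:=\gamma_1+\cdots+\gamma_k$ and $m^\gamma:=m_1^{\gamma_1}\cdots m_k^{\gamma_k}$. The relation $t\preceq t'$ means that $t_i\le t'_i$ for every $i$. The norm of $\ell^p(\ZZ)$ is $\|\cdot\|_p$, the operator norm on this space is $\|\cdot\|_{p\to p}$, and $p':=p/(p-1)$. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on the parameters declared to be fixed.

\subsection{Fourier multipliers}
For $f:\ZZ\to\mathbb C$ let $\hat f(\xi):=\sum_xf(x)\ex(x\xi)$. If $\fm\in L^\infty(\TT)$, then $T_\ZZ[\fm]$ is the operator that multiplies $\hat f$ by $\fm$. Its norms on $\ell^p(\ZZ)$ and $\ell^{p'}(\ZZ)$ are equal. Multiplier operators $T_\RR[\Theta]$ on the line are defined likewise. Besides the Riesz--Thorin theorem, we use three classical facts for $p\in(1,\infty)$.
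\begin{enumerate}[label={\arabic*}.]
\item (Marcinkiewicz, see \cite[Chapter IV]{St}.) If $|\Theta|\le1$ and the variation of $\Theta$ on every interval $\pm[2^n,2^{n+1}]$, $n\in\ZZ$, is at most $1$, then $T_\RR[\Theta]$ has norm $O_p(1)$ on $L^p(\RR)$.
\item (Fefferman--Stein \cite{FS}, applied on each residue class modulo $q$.) The maximal operator $\mathcal M_qf(x):=\sup_{N\in\NN}\EE_{|y|\le N}|f(x-qy)|$ is bounded on $\ell^p(\ZZ;\ell^2)$, uniformly in $q\in\ZZ_+$.
\item (Khintchine's inequality for double sums, see \cite[Appendix D]{St}.) If $B_l$ are linear operators and all finite sums $\sum_l\pm B_l$ have norm at most $A$ on $\ell^p(\ZZ)$, then
\begin{equation}\label{eq:Kh}
\Big\|\Big(\sum_{j,l}|B_lf_j|^2\Big)^{1/2}\Big\|_p\lesssim_pA\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p.
\end{equation}
\end{enumerate}

\subsection{Oscillation semi-norms}
For a countable set $\II\subseteq\RR^k$, let $\mathfrak S_J(\II)$ consist of the sequences $I=(I_0,\ldots,I_J)$ in $\II$ that increase strictly in every coordinate. Following \cite{JRW,BMSW}, put
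\[
O_{I,J}(\mathfrak a_t:t\in\II):=\Big(\sum_{j=0}^{J-1}\sup_{t\in\BB[I,j]\cap\II}|\mathfrak a_t-\mathfrak a_{I_j}|^2\Big)^{1/2},\qquad\BB[I,j]:=\prod_{i=1}^k[I_{j,i},I_{j+1,i}).
\]

\section{Reduction to the integer shift system: Proof of Theorem \ref{thm:main}}\label{sec:3}

Fix $P$ and $\tau>1$. For $t\in\NN^k$ write $\tau^t:=(\tau^{t_1},\ldots,\tau^{t_k})$ and define
\[
A_tf(x):=\EE_{m\in Q_{\tau^t}}f(x-P(m)),\qquad\fm_t(\xi):=\EE_{m\in Q_{\tau^t}}\ex(\xi P(m)),
\]
so that $A_t=T_\ZZ[\fm_t]$. The following result will be proved in Section \ref{sec:6}.

\begin{theorem}\label{thm:Z}
For all $p\in(1,\infty)$, $f\in\ell^p(\ZZ)$, $J\in\ZZ_+$ and $I\in\mathfrak S_J(\NN^k)$,
\[
\big\|\sup_{t\in\NN^k}|A_tf|\big\|_p+\big\|O_{I,J}(A_tf:t\in\NN^k)\big\|_p\lesssim_{p,\tau,P}\|f\|_p.
\]
\end{theorem}

Theorem \ref{thm:main} follows from it by standard arguments \cite{Cald,RW,MSW}, which we recall.

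\subsection{Proof of Theorem \ref{thm:main}(iii) and (iv)}
Restrict $t$ to a finite set, and let $N\in\ZZ_+$ bound $|P|$ on the corresponding boxes. For $x\in X$ let $f_x(y):=f(T^{-y}x)\ind{|y|\le2N}$. Then $A_tf_x(y)=A^P_{\tau^t;X}f(T^{-y}x)$ whenever $|y|\le N$. Apply Theorem \ref{thm:Z} to $f_x$, take $p$-th powers and integrate in $x$. This gives (iv) and, by monotone convergence, the maximal inequality over $\DD_\tau^k$. If $M\in\ZZ_+^k$ and $M'\in\DD_2^k$ satisfy $M_i\le M_i'<2M_i$, then $|A^P_{M;X}f|\le2^kA^P_{M';X}|f|$. Hence (iii) holds, the case $p=\infty$ being trivial.\qed

\subsection{Proof of Theorem \ref{thm:main}(i) and (ii)}
Put $\mathfrak a_t:=A^P_{\tau^t;X}f$ and $\bar n:=(n,\ldots,n)$. Suppose that $\mathfrak a_t$ does not converge almost everywhere as $\min_it_i\to\infty$. Then there are $\varepsilon>0$ and a set $Y$ with $0<\mu(Y)<\infty$ on which $\sup_{t\succeq\bar n}|\mathfrak a_t-\mathfrak a_{\bar n}|>\varepsilon$ for every $n$. By monotone convergence we can choose $n_0<n_1<\cdots$ so that the functions $g_j:=\sup_{t\in[n_j,n_{j+1})^k}|\mathfrak a_t-\mathfrak a_{\bar n_j}|$ satisfy $\int_Yg_j\,d\mu\ge\varepsilon\mu(Y)$. Then (iv) gives
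\[
J\varepsilon\mu(Y)\le J^{1/2}\int_Y\Big(\sum_{j<J}g_j^2\Big)^{1/2}d\mu\lesssim J^{1/2}\mu(Y)^{1/p'}\|f\|_{L^p(X)},
\]
which is false for large $J$. So the averages converge almost everywhere along $\DD_\tau^k$.

We may assume that $f\ge0$. Take $\tau=2^{1/s}$ with $s\in\ZZ_+$. The limit $f^*$ along $\DD_\tau^k$ does not depend on $s$, because $\DD_2\subseteq\DD_\tau$. Every box $Q_M$ lies between $Q_{\tau^t}$ and $Q_{\tau^{t+\bar1}}$ for some $t$. Hence, almost everywhere,
\[
\tau^{-k}f^*\le\liminf A^P_{M;X}f\le\limsup A^P_{M;X}f\le\tau^kf^*\qquad\text{as }\min_iM_i\to\infty.
\]
Letting $s\to\infty$ proves (ii). Part (i) follows from (ii) and (iii) by dominated convergence.\qed

\section{Exponential sum estimates}\label{sec:4}

We need Weyl's inequality for one coefficient, with no loss depending on the side lengths. Such estimates are known, see Green and Tao \cite{GT} and Tao \cite{TaoBlog}, and it is remarked in \cite{BMSW} that Weyl differencing could replace the mean value theorem there. We include the proof, beginning with a lemma of Vinogradov (compare \cite[Lemma 3.2]{GT}).

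\begin{lemma}\label{lem:V}
Let $\theta\in\RR$, $0<8\varepsilon\le\eta\le1$, and let $N\ge2/\eta$ be an integer. If $\|h\theta\|\le\varepsilon$ for at least $\eta N$ integers $h\in[N]$, then $\|q\theta\|\le32\varepsilon/(\eta^2N)$ for some $q\in[2/\eta]$.
\end{lemma}

\begin{proof}
Two of these integers differ by some $q\in[2/\eta]$, so $\lambda:=\|q\theta\|\le2\varepsilon$. We may assume that $\lambda>0$. As $h\in[N]$ runs through a residue class modulo $q$, the numbers $h\theta$ agree modulo $1$ with a progression of step $\pm\lambda$ and diameter at most $\lambda N/q$. This progression meets at most $\lambda N/q+2$ of the intervals $[l-\varepsilon,l+\varepsilon]$, $l\in\ZZ$, and has at most $4\varepsilon/\lambda$ terms in each. Summing over the residue classes gives $\eta N\le4\varepsilon N+8q\varepsilon/\lambda$, whence $\lambda\le16q\varepsilon/(\eta N)$.
\end{proof}

\begin{proposition}\label{prop:W}
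For every $D\in\ZZ_+$ there is $C_D\in\ZZ_+$ with the following property. Let $\gamma\in\NN^k$ with $1\le|\gamma|\le D$. Let $R\in\RR[{\rm m}_1,\ldots,{\rm m}_k]$ have coefficient $\theta$ at $m^\gamma$ and contain no other monomial divisible by $m^\gamma$. Suppose that $0<\delta\le1/2$, that $M\in\ZZ_+^k$ satisfies $\min_iM_i\ge\delta^{-C_D}$, and that $|\EE_{m\in Q_M}\ex(R(m))|\ge\delta$. Then
\[
\|q\theta\|\le\delta^{-C_D}M^{-\gamma}\qquad\text{for some }q\in[\delta^{-C_D}].
\]
\end{proposition}

\begin{proof}
We use induction on $D$. We may assume that $\gamma_1\ge1$, and we write $e_1:=(1,0,\ldots,0)$. If $|\gamma|=1$, then $R(m)-\theta m_1$ does not depend on $m_1$, and summing a geometric series gives $\|\theta\|\le(2\delta M_1)^{-1}$.

Let $2\le|\gamma|\le D$, $C:=C_{D-1}$ and $\eta:=\delta^2/8\ge\delta^5$. We take $C_D$ large in terms of $C$ and $D$. The polynomial $R_h(m):=R(m+he_1)-R(m)$ has coefficient $\gamma_1h\theta$ at $m^{\gamma-e_1}$, and contains no other monomial divisible by $m^{\gamma-e_1}$. The Cauchy--Schwarz inequality in $m_2,\ldots,m_k$ gives
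\[
\delta^2\le\frac1{M_1}+\frac2{M_1}\sum_{h=1}^{M_1-1}\Big(1-\frac h{M_1}\Big)\big|\EE_{m\in Q_{M-he_1}}\ex(R_h(m))\big|.
\]
Since $M_1\ge2\delta^{-2}$, at least $\eta M_1$ of the summands are at least $\eta$. For these $h$ both factors are at least $\eta$. The induction hypothesis, with $\eta$ in place of $\delta$, then provides $q_h\in[\eta^{-C}]$ such that
\[
\|hq_h\gamma_1\theta\|\le\varepsilon:=\eta^{-C-D}M_1M^{-\gamma}.
\]
At least $\eta^{C+1}M_1$ of these $h$ share the same value $q_h=q'$. As $|\gamma|\ge2$, we have $M_1M^{-\gamma}\le\delta^{C_D}$. So Lemma \ref{lem:V} applies to $q'\gamma_1\theta$, with $N=M_1$ and with $\eta^{C+1}$ in place of $\eta$. It yields $q''\in[2\eta^{-C-1}]$ with $\|q''q'\gamma_1\theta\|\le32\eta^{-3C-D-2}M^{-\gamma}$, and we take $q:=q''q'\gamma_1$.
\end{proof}

\section{Ionescu--Wainger theory}\label{sec:5}

\subsection{The multiplier theorem}
We use the theorem of Ionescu and Wainger \cite{IW} in the following form, which is the scalar one-dimensional case of \cite[Theorem 2.1]{MSZ}.

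\begin{theorem}\label{thm:IW}
For every $\rho>0$ there are sets $\mathcal P_2\subseteq\mathcal P_3\subseteq\cdots$ of positive integers with
\[
[H]\subseteq\mathcal P_H\subseteq[\max\{H,e^{H^\rho}\}],\qquad\lcm\mathcal P_H\le3^H,
\]
for which the following holds. Let $\mathcal U_H\subset\TT$ be the set of reduced fractions with denominators in $\mathcal P_H$. If $p\in2\ZZ_+$ and $\Theta\in L^\infty(\RR)$ is supported in $e^{-H^\rho}[-1/2,1/2]$, then
\[
\Big\|T_\ZZ\Big[\sum_{b\in\mathcal U_H}\Theta(\cdot-b)\Big]\Big\|_{p\to p}\lesssim_{p,\rho}(\log H)\,\|T_\RR[\Theta]\|_{L^p(\RR)\to L^p(\RR)}.
\]
\end{theorem}

\subsection{Projections onto shells}
Fix $\tau>1$ and $\beta\in\ZZ_+$, and take $\rho:=1/(2\beta)$. We consider integers $L\ge2$ so large that
\begin{equation}\label{eq:Llarge}
L^\beta\le e^{\sqrt L}\qquad\text{and}\qquad2\tau^{-L}<e^{-2\sqrt L},
\end{equation}
and we put $\Sigma_L:=\mathcal U_{L^\beta}$. These sets increase with $L$, and $\Sigma_L$ contains every fraction with denominator at most $L^\beta$. All its denominators are at most $e^{\sqrt L}$, so
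\begin{equation}\label{eq:sep}
\|b-b'\|>2\tau^{-L}\qquad\text{for distinct }b,b'\in\Sigma_L.
\end{equation}
Multipliers need only be defined almost everywhere, so from now on $\xi$ is irrational. Let
\[
\nu_L(\xi):=\max\big\{L,\lfloor-\log_\tau\dist(\xi,\Sigma_L)\rfloor\big\}.
\]
For $n>L$ the \emph{shell} $\{\nu_L=n\}$ is the set where $\tau^{-n-1}<\dist(\xi,\Sigma_L)\le\tau^{-n}$. The shell $\{\nu_L=L\}$ is the rest of the circle, and the shells with $n<L$ are empty. For $U\subseteq\NN$ define
\[
\Delta^L_U:=T_\ZZ[\ind{\nu_L\in U}],\qquad\Delta^L_n:=\Delta^L_{\{n\}},\qquad\Delta^L_*f:=\sup_{n\in\NN}|\Delta^L_{[n,\infty)}f|.
\]
Note that $|\Delta^L_Uf|\le2\Delta^L_*f$ for every interval $U$, finite or not.

\begin{proposition}\label{prop:LP}
Fix $p\in(1,\infty)$. If every $n\in\NN$ lies in at most $A$ of the sets $U_l\subseteq\NN$, then
\begin{equation}\label{eq:LP}
\Big\|\Big(\sum_{j,l}|\Delta^L_{U_l}f_j|^2\Big)^{1/2}\Big\|_p\lesssim A\log L\,\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p.
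\end{equation}
Moreover,
\begin{equation}\label{eq:max}
\Big\|\Big(\sum_j(\Delta^L_*f_j)^2\Big)^{1/2}\Big\|_p\lesssim(\log L)^2\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p.
\end{equation}
\end{proposition}

\begin{proof}
We omit the superscript $L$.

\step{1} A finite sum $\sum_l\pm\Delta_{U_l}$ has multiplier $\omega(\nu_L(\xi))$ for some $\omega:\NN\to[-A,A]$. By \eqref{eq:sep} this multiplier equals
\[
\omega(L)+\sum_{b\in\Sigma_L}\Theta(\xi-b),\qquad\text{where}\quad\Theta(\theta):=\sum_{n>L}(\omega(n)-\omega(L))\ind{\tau^{-n-1}<|\theta|\le\tau^{-n}}.
\]
By the Marcinkiewicz theorem and Theorem \ref{thm:IW}, the sum has norm $O(A\log L)$ on $\ell^p(\ZZ)$ for even $p$. Interpolation and duality extend this to all $p\in(1,\infty)$, and \eqref{eq:Kh} gives \eqref{eq:LP}.

\step{2} Let $\Lambda\le3^{L^\beta}$ be a common denominator of $\Sigma_L$. Let $s$ be the least integer with $2^s>L$ and $\tau^{2^s}\ge4\Lambda$, so that $s\lesssim\log L$. Put
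\[
Gf:=|f|+\sum_{i=0}^s\Big(\sum_{l\in\NN}|\Delta_{[l2^i,(l+1)2^i)}f|^2\Big)^{1/2}.
\]
By \eqref{eq:LP} and the Fefferman--Stein inequality, \eqref{eq:max} will follow from the pointwise bound $\Delta_*f\lesssim\mathcal M_\Lambda Gf$.

If $n\le2^s$, then $[0,n)$ is a disjoint union of dyadic intervals of distinct lengths. Hence $|\Delta_{[n,\infty)}f|=|f-\Delta_{[0,n)}f|\le Gf$. This is the Rademacher--Menshov argument.

For $n>2^s$, fix a smooth $\phi$ with $\ind{[-1,1]}\le\phi\le\ind{[-\tau,\tau]}$ and let $\Phi_n(\xi):=\sum_{a\in\ZZ}\phi(\tau^n(\xi-a/\Lambda))$. The kernel of $T_\ZZ[\Phi_n]$ is supported on $\Lambda\ZZ$. Its value at $\Lambda y$ is $\lambda\check\phi(\lambda y)$, where $\lambda:=\Lambda\tau^{-n}\le1$. Thus $|T_\ZZ[\Phi_n]g|\lesssim\mathcal M_\Lambda g$. If $\nu_L(\xi)\ge2^s$, then $\xi$ is within $1/(4\Lambda)$ of some $b\in\Sigma_L$, and $\Phi_n(\xi)=\phi(\tau^n(\xi-b))$. This equals $1$ when $\nu_L(\xi)\ge n$ and $0$ when $\nu_L(\xi)\le n-2$. Therefore
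\[
\Delta_{[n,\infty)}f=T_\ZZ[\Phi_n]\big(\Delta_{[2^s,\infty)}f-\Delta_{n-1}f\big).
\]
Both functions in the parentheses are bounded in modulus by $Gf$, which completes the proof.
\end{proof}

\section{Chaining over types: Proof of Theorem \ref{thm:Z}}\label{sec:6}

\subsection{Preliminaries}
Fix $p\in(1,\infty)$, $\tau>1$ and $P$. The implied constants in this section depend on nothing else. Put
\[
D:=\max\{1,\deg P\},\quad\Gamma:=\{\gamma\in\NN^k:1\le|\gamma|\le D\},\quad\kappa:=k+\#\Gamma,\quad r:=\min\{p,p'\}.
\]
With $C_D$ from Proposition \ref{prop:W}, choose integers
\begin{equation}\label{eq:alpha}
\alpha\ge\frac{\kappa+2}{r-1}\qquad\text{and}\qquad\beta:=(D+2)C_D\,\alpha.
\end{equation}
We use the shells of Section \ref{sec:5} with this $\beta$. The \emph{level} $L$ runs over $L_0,2L_0,4L_0,\ldots$, where $L_0$ is a sufficiently large integer depending on $p,\tau,P$. In particular \eqref{eq:Llarge} holds at every level.

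Let $\langle x\rangle_L$ be the point of $[-2L,2L]$ nearest to $x$. The \emph{type} of $t\in\NN^k$ on the $n$-th shell of level $L$ is
\[
\sigma_{L,n}(t):=\Big(\big(\langle t_i\rangle_L\big)_{i\in[k]},\ \big(\langle\gamma\cdot t-n\rangle_L\big)_{\gamma\in\Gamma}\Big)\in\{-2L,\ldots,2L\}^\kappa.
\]
Each coordinate is nondecreasing in $t$ and nonincreasing in $n$. We write $t\sim_{L,\xi}t'$ if $\sigma_{L,n}(t)=\sigma_{L,n}(t')$ for $n=\nu_L(\xi)$. These equivalence relations become finer as the level increases.

\begin{lemma}\label{lem:ref}
If $t\sim_{2L,\xi}t'$, then $t\sim_{L,\xi}t'$.
\end{lemma}

\begin{proof}
Let $n:=\nu_L(\xi)$. If $n\ge2L$, then $\xi$ is within $\tau^{-2L}$ of a point of $\Sigma_L\subseteq\Sigma_{2L}$. By \eqref{eq:sep} this is also the nearest point of $\Sigma_{2L}$. So $\nu_{2L}(\xi)=n$, and the type at level $L$ is a truncation of the type at level $2L$. Now let $n<2L$. The type at level $2L$ determines the numbers $\min\{t_i,4L\}$, and hence the numbers $\min\{\gamma\cdot t,4L\}$. These determine $\sigma_{L,n}(t)$, since $n+2L<4L$.
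\end{proof}

\subsection{Comparison of multipliers}
The next proposition is the only place where we use that $P$ is a polynomial.

\begin{proposition}\label{prop:type}
If $t\sim_{L,\xi}t'$, then $|\fm_t(\xi)-\fm_{t'}(\xi)|\le2L^{-\alpha}$.
\end{proposition}

\begin{proof}
Write $M:=\tau^t$, $M':=\tau^{t'}$, $n:=\nu_L(\xi)$ and
\[
\delta:=L^{-\alpha},\qquad K:=\delta^{-C_D},\qquad H:=K^{D+2}=L^\beta.
\]
Since $L_0$ is large, $\tau H<\tau^L$, and the integer $K$ exceeds both $2^D$ and the sum of the moduli of the coefficients of $P$. Call the variable $m_i$ \emph{long} if $t_i\ge2L$, or equivalently $t_i'\ge2L$. If $m_i$ is not long, then $M_i=M_i'$.

\step{1} We freeze the variables $m_i$ with $M_i<K$. None of them is long, so these variables and their ranges are the same for $M$ and $M'$. For each choice of their values, $P$ becomes a constant plus a polynomial
\[
R(m)=\sum_{\gamma\in\Gamma_R}c_\gamma m^\gamma,\qquad\Gamma_R\subseteq\Gamma,\quad c_\gamma\in\ZZ\setminus\{0\},\quad\sum_{\gamma\in\Gamma_R}|c_\gamma|\le K^{D+1},
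\]
in the remaining variables. It suffices to prove that $|W-W'|\le2\delta$, where
\[
W:=\EE_{m\in Q_M}\ex(\xi R(m)),\qquad W':=\EE_{m\in Q_{M'}}\ex(\xi R(m)).
\]
If $R$ involves no long variable, then $W=W'$. If $|W|,|W'|<\delta$, we are also done. By symmetry we may therefore assume that $R$ involves a long variable and that $|W|\ge\delta$.

\step{2} We locate $\xi$. Choose $v\in\Gamma_R$ with $M^v$ maximal, so that $M^v\ge\tau^{2L}$. The remaining variables have $M_i\ge K>1$, hence no other monomial of $R$ is divisible by $m^v$. Apply Proposition \ref{prop:W} to $\xi R$ in these variables, with side lengths $\lfloor M_i\rfloor$. It gives $q_0\in[K]$ with $\|q_0c_v\xi\|\le2^DKM^{-v}$. With $q:=q_0|c_v|$ we obtain
\[
\xi=a/q+\theta,\qquad a\in\ZZ,\quad q\le H,\quad|\theta|\le HM^{-v}\le\tau^{-L}.
\]
Thus $a/q\in\Sigma_L$, and by \eqref{eq:sep} it is the point of $\Sigma_L$ nearest to $\xi$. Consequently $\tau^{-n-1}<|\theta|\le\tau^{-n}$.

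For $\gamma\in\Gamma_R$ we now have $\tau^{\gamma\cdot t-n}\le\tau|\theta|M^\gamma\le\tau H<\tau^{2L}$. Since $t$ and $t'$ have the same type, either $\gamma\cdot t=\gamma\cdot t'$ or both numbers are at most $n-2L$. In both cases
\begin{equation}\label{eq:close}
|\theta|M^\gamma\le H\qquad\text{and}\qquad|\theta|\,|M^\gamma-(M')^\gamma|\le\tau^{-2L}.
\end{equation}

\step{3} We couple the two averages by constructing random points $m\in Q_M$ and $m'\in Q_{M'}$. For each long variable choose $y_i\in[0,1)$ and $b_i\in[q]$ uniformly, and set
\[
m_i:=q\big\lfloor y_i\lfloor M_i/q\rfloor\big\rfloor+b_i,\qquad m_i':=q\big\lfloor y_i\lfloor M_i'/q\rfloor\big\rfloor+b_i.
\]
For every other variable choose $m_i=m_i'$ uniformly in $[M_i]$. All choices are independent. A long variable $m_i$ is then uniformly distributed on $[M_i]$ with fewer than $q$ points removed, and similarly for $m_i'$. So the expectations of $\ex(\xi R(m))$ and $\ex(\xi R(m'))$ differ from $W$ and $W'$, respectively, by $O(H\tau^{-2L})$.

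Put $z_i:=m_i/M_i$ and $z_i':=m_i'/M_i'$, which lie in $[0,1]$. For long variables both are within $2H\tau^{-2L}$ of $y_i$, and otherwise they are equal. By \eqref{eq:close}, for every $\gamma\in\Gamma_R$,
\[
|\theta|\,|m^\gamma-(m')^\gamma|\le|\theta|M^\gamma|z^\gamma-(z')^\gamma|+|\theta|\,|M^\gamma-(M')^\gamma|\lesssim H^2\tau^{-2L}.
\]
Also $m\equiv m'\pmod q$, so $R(m)\equiv R(m')\pmod q$. Hence
\[
|\ex(\xi R(m))-\ex(\xi R(m'))|\le2\pi|\theta|\,|R(m)-R(m')|\lesssim H^3\tau^{-2L}.
\]
It follows that $|W-W'|\lesssim L^{3\beta}\tau^{-2L}$, and so $|W-W'|\le2\delta$ if $L_0$ is large enough.
\end{proof}

\subsection{The chaining identity}
Fix $N\in\ZZ_+$ and let $\II:=\{0,\ldots,N\}^k$. No implied constant will depend on $N$. For $t\in\II$ let $\pi_L(t,\xi)$ be the lexicographically first $t'\in\II$ with $t'\sim_{L,\xi}t$. It depends on $\xi$ only through $\nu_L(\xi)$, and it equals $t$ once $L\ge N$. Therefore $\fm_t$ is the finite sum $\sum_L\mathfrak d_{L,t}$, where
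\[
\mathfrak d_{L,t}(\xi):=\fm_{\pi_L(t,\xi)}(\xi)-\fm_{\pi_{L/2}(t,\xi)}(\xi),
\]
and the second term is omitted when $L=L_0$.

By Lemma \ref{lem:ref}, $\mathfrak d_{L,t}(\xi)$ depends on $t$ only through the type $\sigma_{L,\nu_L(\xi)}(t)$. So for each $\sigma\in\{-2L,\ldots,2L\}^\kappa$ we may define
\[
\mathfrak f_{L,\sigma}(\xi):=\begin{cases}\mathfrak d_{L,t}(\xi)&\text{if }t\in\II\text{ and }\sigma_{L,\nu_L(\xi)}(t)=\sigma,\\0&\text{if there is no such }t,\end{cases}\qquad F_{L,\sigma}:=T_\ZZ[\mathfrak f_{L,\sigma}].
\]
The set $U_{L,\sigma}(t):=\{n\in\NN:\sigma_{L,n}(t)=\sigma\}$ is an interval, possibly empty or infinite, since every coordinate of the type is monotone in $n$. By construction $\mathfrak d_{L,t}=\sum_\sigma\ind{\nu_L\in U_{L,\sigma}(t)}\,\mathfrak f_{L,\sigma}$. Summing over the levels, we obtain
\begin{equation}\label{eq:chain}
A_t=\sum_L\sum_\sigma\Delta^L_{U_{L,\sigma}(t)}F_{L,\sigma},\qquad t\in\II.
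\end{equation}

Let $\mathbf B$ be the norm of $f\mapsto\max_{t\in\II}|A_tf|$ on $\ell^r(\ZZ)$. Clearly $1\le\mathbf B\le\#\II<\infty$.

\begin{lemma}\label{lem:F}
We have $\|F_{L,\sigma}\|_{r\to r}=\|F_{L,\sigma}\|_{r'\to r'}\lesssim L^{-\kappa-2}(\log L)^4\,\mathbf B^{1/2}$.
\end{lemma}

\begin{proof}
Write $F:=F_{L,\sigma}$. Proposition \ref{prop:type} and Plancherel's theorem give
\begin{equation}\label{eq:F2}
\|F\|_{2\to2}\lesssim L^{-\alpha},
\end{equation}
the case $L=L_0$ being trivial. Next we bound $F$ on $\ell^u(\ZZ)$, where $u:=2r'$.

For any parameters $t^{(j)}\in\II$ and any function $w\ge0$, the inequality $|A_tf|^2\le A_t|f|^2$ gives
\[
\Big\langle\sum_j|A_{t^{(j)}}f_j|^2,w\Big\rangle\le\Big\langle\sum_j|f_j|^2,\max_{t\in\II}A_t^*w\Big\rangle\le\mathbf B\Big\|\sum_j|f_j|^2\Big\|_{r'}\|w\|_r,
\]
because the adjoint $A_t^*$ is $A_t$ conjugated by the reflection $x\mapsto-x$. Thus, as in \cite{DR},
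\begin{equation}\label{eq:DR}
\Big\|\Big(\sum_j|A_{t^{(j)}}f_j|^2\Big)^{1/2}\Big\|_u\le\mathbf B^{1/2}\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_u.
\end{equation}

Let $\Pi_j$ run over the products $\Delta^L_n\Delta^{L/2}_{n'}$ with $n,n'\in\NN$, or over the $\Delta^L_n$ if $L=L_0$. These are orthogonal projections on $\ell^2(\ZZ)$ which commute with every $A_t$ and add up to the identity. By the definition of $F$ we have $F\Pi_j=B_j\Pi_j$, where $B_j$ is $0$, $A_t$ or $A_t-A_{t'}$ for some $t,t'\in\II$ depending on $j$. For finitely supported $f$ and $g$ it follows that
\begin{align*}
|\langle Ff,g\rangle|=\Big|\sum_j\langle B_j\Pi_jf,\Pi_jg\rangle\Big|&\le\Big\|\Big(\sum_j|B_j\Pi_jf|^2\Big)^{1/2}\Big\|_u\Big\|\Big(\sum_j|\Pi_jg|^2\Big)^{1/2}\Big\|_{u'}\\
&\lesssim\mathbf B^{1/2}(\log L)^4\|f\|_u\|g\|_{u'}.
\end{align*}
Here we used \eqref{eq:DR}, and then \eqref{eq:LP} at most twice in each factor. Since $\frac1{r'}=\frac{r-1}2+\frac{2-r}u$, interpolation with \eqref{eq:F2} gives $\|F\|_{r'\to r'}\lesssim L^{-\alpha(r-1)}(\log L)^4\,\mathbf B^{1/2}$. The lemma follows from \eqref{eq:alpha}.
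\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:Z}]
We may assume that $f$ is finitely supported.

\step{1} We begin with the maximal inequality. Since each $U_{L,\sigma}(t)$ is an interval, \eqref{eq:chain} gives
\[
\max_{t\in\II}|A_tf|\le2\sum_L\sum_\sigma\Delta^L_*F_{L,\sigma}f.
\]
There are $(4L+1)^\kappa$ values of $\sigma$ at level $L$. So \eqref{eq:max} on $\ell^r(\ZZ)$ and Lemma \ref{lem:F} yield
\[
\mathbf B\lesssim\sum_LL^{-2}(\log L)^6\,\mathbf B^{1/2}\lesssim\mathbf B^{1/2}.
\]
As $\mathbf B$ is finite, we conclude that $\mathbf B\lesssim1$. Since $p\in\{r,r'\}$, Lemma \ref{lem:F} now reads
\begin{equation}\label{eq:Fp}
\|F_{L,\sigma}\|_{p\to p}\lesssim L^{-\kappa-2}(\log L)^4.
\end{equation}
The same summation on $\ell^p(\ZZ)$ gives $\|\max_{t\in\II}|A_tf|\|_p\lesssim\|f\|_p$, and we let $N\to\infty$.

\step{2} We turn to the oscillation inequality. Given $I\in\mathfrak S_J(\NN^k)$, take $N$ so large that $I_J\in\II$. Fix $L$ and $\sigma$, abbreviate $U(t):=U_{L,\sigma}(t)$, and let
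\[
V_j:=\{n\in\NN:\sigma_{L,n}(I_j)\ne\sigma_{L,n}(I_{j+1})\},\qquad0\le j<J.
\]
The $\kappa$ coordinates of $\sigma_{L,n}(I_j)$ are integers in $[-2L,2L]$ and are nondecreasing in $j$. Hence each $n$ lies in at most $4\kappa L$ of the sets $V_j$. If $I_j\preceq t\preceq I_{j+1}$ and $n\notin V_j$, then monotonicity also forces $\sigma_{L,n}(t)=\sigma_{L,n}(I_j)$. So the intervals $U(t)$ and $U(I_j)$ agree outside $V_j$, and for $g\in\ell^2(\ZZ)\cap\ell^p(\ZZ)$ we have
\[
\big|(\Delta^L_{U(t)}-\Delta^L_{U(I_j)})g\big|=\big|(\Delta^L_{U(t)}-\Delta^L_{U(I_j)})\Delta^L_{V_j}g\big|\le4\Delta^L_*\Delta^L_{V_j}g.
\]
By \eqref{eq:max} and \eqref{eq:LP},
\[
\big\|O_{I,J}(\Delta^L_{U(t)}g:t\in\NN^k)\big\|_p\lesssim(\log L)^2\Big\|\Big(\sum_j|\Delta^L_{V_j}g|^2\Big)^{1/2}\Big\|_p\lesssim L(\log L)^3\|g\|_p.
\]
Take $g=F_{L,\sigma}f$ and sum over $\sigma$ and over the levels $L=L_0,2L_0,\ldots$. From \eqref{eq:chain} and \eqref{eq:Fp} we obtain
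\[
\big\|O_{I,J}(A_tf:t\in\NN^k)\big\|_p\lesssim\sum_LL^{-1}(\log L)^7\|f\|_p\lesssim\|f\|_p.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:L2}
When $p=2$, Lemma \ref{lem:F} follows from \eqref{eq:F2} alone, and \eqref{eq:LP} follows from Plancherel's theorem. We can then let $\Sigma_L$ be the set of all fractions with denominator at most $L^\beta$. The common denominator $\Lambda=(L^\beta)!$ still gives $s\lesssim\log L$ in the proof of \eqref{eq:max}. The resulting solution of Problem \ref{prob} quotes only Plancherel's theorem and the Hardy--Littlewood maximal inequality.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bel} A. Bellow. Two problems. In \emph{Measure Theory, Oberwolfach 1981}, Lecture Notes in Math. 945, Springer, 1982, 429--431.

\bibitem{BI} G. D. Birkhoff. Proof of the ergodic theorem. \emph{Proc. Natl. Acad. Sci. USA} 17 (1931), 656--660.

\bibitem{B1} J. Bourgain. On the maximal ergodic theorem for certain subsets of the integers. \emph{Israel J. Math.} 61 (1988), 39--72.

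\bibitem{B2} J. Bourgain. On the pointwise ergodic theorem on $L^p$ for arithmetic sets. \emph{Israel J. Math.} 61 (1988), 73--84.

\bibitem{B3} J. Bourgain. Pointwise ergodic theorems for arithmetic sets. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 69 (1989), 5--45.

\bibitem{BMSW} J. Bourgain, M. Mirek, E. M. Stein, J. Wright. On a multi-parameter variant of the Bellow--Furstenberg problem. \emph{Forum Math. Pi} 11 (2023), e23. arXiv:2209.07358.

\bibitem{Cald} A. P. Calder\'on. Ergodic theory and translation-invariant operators. \emph{Proc. Natl. Acad. Sci. USA} 59 (1968), 349--353.

\bibitem{D} N. Dunford. An individual ergodic theorem for non-commutative transformations. \emph{Acta Sci. Math. (Szeged)} 14 (1951), 1--4.

\bibitem{DR} J. Duoandikoetxea, J. L. Rubio de Francia. Maximal and singular integral operators via Fourier transform estimates. \emph{Invent. Math.} 84 (1986), 541--561.

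\bibitem{FS} C. Fefferman, E. M. Stein. Some maximal inequalities. \emph{Amer. J. Math.} 93 (1971), 107--115.

\bibitem{F} H. Furstenberg. Problem session, Conference on Ergodic Theory and Applications, University of New Hampshire, Durham, June 1982.

\bibitem{GT} B. Green, T. Tao. The quantitative behaviour of polynomial orbits on nilmanifolds. \emph{Ann. of Math.} 175 (2012), 465--540. Erratum, 179 (2014), 1175--1183.

\bibitem{HKLMSW} A. Hejna-{\L}y\.zwa, J. Kim, B. Langowski, M. Mirek, H. Song, J. Wright. Discrete analogues in harmonic analysis: Multi-parameter Radon averages. Preprint, 2026. arXiv:2607.18160.

\bibitem{IW} A. D. Ionescu, S. Wainger. $L^p$ boundedness of discrete singular Radon transforms. \emph{J. Amer. Math. Soc.} 19 (2006), 357--383.

\bibitem{JRW} R. L. Jones, J. M. Rosenblatt, M. Wierdl. Oscillation inequalities for rectangles. \emph{Proc. Amer. Math. Soc.} 129 (2001), 1349--1358.

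\bibitem{KMSZ} D. Kosz, M. Mirek, W. S{\l}omian, J. Zhang. Remarks on the Ionescu--Wainger multiplier theorem. Preprint, 2026. arXiv:2606.12663.

\bibitem{M} M. Mirek. Square function estimates for discrete Radon transforms. \emph{Anal. PDE} 11 (2018), 583--608.

\bibitem{MSZ} M. Mirek, E. M. Stein, P. Zorin-Kranich. Jump inequalities for translation-invariant operators of Radon type on $\ZZ^d$. \emph{Adv. Math.} 365 (2020), 107065. arXiv:1809.03803.

\bibitem{MSW} M. Mirek, T. Z. Szarek, J. Wright. Oscillation inequalities in ergodic theory and analysis: one-parameter and multi-parameter perspectives. \emph{Rev. Mat. Iberoam.} 38 (2022), 2249--2284.

\bibitem{MT} M. Mirek, B. Trojan. Discrete maximal functions in higher dimensions and applications to ergodic theory. \emph{Amer. J. Math.} 138 (2016), 1495--1532.

\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger. Differentiation in lacunary directions. \emph{Proc. Natl. Acad. Sci. USA} 75 (1978), 1060--1062.

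\bibitem{RW} J. M. Rosenblatt, M. Wierdl. Pointwise ergodic theorems via harmonic analysis. In \emph{Ergodic Theory and its Connections with Harmonic Analysis}, London Math. Soc. Lecture Note Ser. 205, Cambridge University Press, 1995, 3--151.

\bibitem{Sl} W. S{\l}omian. Bootstrap methods in bounding discrete Radon operators. \emph{J. Funct. Anal.} 283 (2022), 109650. arXiv:2203.16880.

\bibitem{St} E. M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{TaoBlog} T. Tao. Equidistribution for multidimensional polynomial phases. Blog post, \emph{What's new}, 2015.

\bibitem{Z} A. Zygmund. An individual ergodic theorem for non-commutative transformations. \emph{Acta Sci. Math. (Szeged)} 14 (1951), 103--110.

\end{thebibliography}
\end{document}
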